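\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[On the reverse isoperimetric inequality]{On the reverse isoperimetric inequality with corners and low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$J$-holomorphic curves, isoperimetric inequality, clean intersections}
\subjclass[2020]{32Q65, 53D12}

\begin{document}

\begin{abstract}
We bound the whole boundary length of a $J$-holomorphic curve, corners included, by its area, when the boundary lies in a totally real submanifold or in a clean Lagrangian immersion. These need only be of class $C^1$. The structure $J$ need only satisfy a square Dini condition, which is optimal. For embedded Lagrangians we obtain the asymptotically optimal constant.
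\end{abstract}

\maketitle

\section{Introduction}

Let $(X,J)$ be a compact almost complex manifold of real dimension $2n$ with a continuous hermitian metric, let $S\subset X$ be compact, and let $U_r$ be the $r$-neighborhood of $S$. By a curve $C$ with boundary in $S$ we mean a continuous $J$-holomorphic map $u:\Sigma\to X$ of class $W^{1,2}$, where $\Sigma$ is a compact Riemann surface with boundary and $u(\partial\Sigma)\subset S$. Lengths and areas are counted with multiplicity. Polygons with any number of corners are curves in this sense.

For $J$ smooth and $S$ a smooth Lagrangian submanifold, Y.~Groman and J.~P.~Solomon \cite{GS} bounded the length of $\partial C$ in terms of the area and the genus of $C$. J.~Duval \cite{Du} removed the genus. He proved that
\[
\length(\partial C)\le \frac Ar\,\area(C\cap U_r)
\]
for small $r$, when $S$ is a smooth totally real submanifold of dimension $n$. An extension to immersed Lagrangians is proposed in \cite[\S1.7]{GS}. The results known to us in this direction concern smooth data, and only bound the part of $\partial C$ outside a fixed neighborhood of the intersections. The closest is due to J.-P.~Chass\'e, J.~Hicks and Y.~J.~Nho \cite{CHN}, who correct an argument of M.~Abouzaid \cite{Ab}. They assume that no three Lagrangians meet, and that near the intersections the symplectic form, $J$ and the Lagrangians are those of a standard flat model. See also the truncated inequality of \cite[Appendix A.2]{CN}.

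We bound the whole boundary, under the following hypotheses.

\smallskip
\noindent{\bf (J)} In charts, $J$ has a concave modulus of continuity $\varpi$ such that $\int_0^1\varpi(t)^2\,\frac{dt}t<\infty$. For instance $J$ is H\"older.

\smallskip
\noindent{\bf (S)} Near each of its points $p$, the set $S$ is a finite union of $C^1$ submanifolds through $p$, the \emph{sheets}. They meet \emph{cleanly}: any subfamily intersects along a $C^1$ submanifold whose tangent space at $p$ is the intersection of the tangent spaces. Moreover some $2$-form $\omega_p$ on $T_pX$ vanishes on the tangent space of each sheet, and either
\begin{itemize}
\item[(a)] $\omega_p$ is compatible with $J$, or
\item[(b)] there are two sheets, both of dimension $n$, and $\omega_p$ tames $J$.
\end{itemize}

Thus (S) holds for any compact totally real submanifold of class $C^1$, of any dimension. In a symplectic manifold it holds for any Lagrangian immersion, or finite family of Lagrangians, with clean intersections, provided $J$ is compatible. If no three sheets meet, $J$ need only be tame.

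\begin{theorem}
Assume {\rm(J)} and {\rm(S)}. There are constants $A,B$ such that, for every curve $C$ with boundary in $S$ and every continuous function $\psi\ge0$ of class $W^{1,2}$ on $\Sigma$,
\begin{equation}\label{trace}
\int_{\partial C}\psi\ \le\ A\int_C|\nabla\psi|+B\int_C\psi .
\end{equation}
In particular $\partial C$ is rectifiable and, for all $r>0$,
\[
\length(\partial C)\le\Big(\frac Ar+B\Big)\area(C\cap U_r).
\]
If $S$ is a $C^1$ submanifold with $JTS\perp TS$, then $A$ may be any number greater than $1$.
\end{theorem}

The second inequality is the case $\psi=(1-\dist(u,S)/r)_+$ of the first. The constants depend neither on the topology of $\Sigma$ nor on the number of corners. The hemisphere of $\C P^1$ shows that $A<1$ is impossible. We show in \S3 that the theorem fails for every modulus $\varpi$ violating (J), and that neither cleanness nor the form $\omega_p$ can be dispensed with. We do not know whether taming is enough at points where three or more sheets meet.

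Our starting point is Duval's observation that, for $\R^n=(y=0)\subset\C^n$, the bounded form $d^c|y|$ has a non negative differential. This differential degenerates only along the complex half-planes bounded by real lines. So a perturbation costs only the \emph{square} of its size along these half-planes, which explains (J). When $S$ is merely $C^1$, we smooth its parametrization along each real line separately. The cost is then a Littlewood--Paley square function, and a second bounded form absorbs it. This step is inspired by the theory of Lipschitz domains, namely the Rellich identity \cite{JK} and flattening by a smoothing at variable scale \cite{Da}. Square Dini thresholds are also familiar in conformal mapping \cite{Ca}.

For the corners we apply the same construction to the locus where the sheets meet. The differential is then strictly positive near the sheets. This gives a Hardy inequality, which pays for a partition of unity separating them. In case (b) we use the normal form and the annuli of B.~Weinstock \cite{We}.

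\section{Proof of the theorem}

We put $d^cg=-dg\circ i$. The constants $c>0$, and those implicit in $O$ and $\lesssim$, depend only on the cone under study, and $\eps$ is always small in terms of them.

We use Stokes' formula $\int_\Sigma dg\wedge dg'=\int_{\partial\Sigma}g\,dg'$ for continuous $W^{1,2}$ functions, with $g$ compactly supported. By smoothing $g$, one sees that it holds if $g=0$ on $\partial\Sigma$, or if $g'|_{\partial\Sigma}$ has bounded variation near the support of $g$.

\medskip\noindent{\bf Local setting.}
Let $\Sigma$ be a Riemann surface with boundary, not necessarily compact. An \emph{$\eps$-curve} is a continuous map $w:\Sigma\to\C^n$ of class $W^{1,2}_{loc}$ such that $F\circ w$ is $J$-holomorphic, for some map $F:\C^n\to\C^n$ and some almost complex structure $J$ on $\C^n$ with concave modulus $\varpi$ satisfying
\[
\Lip(F-\id)\le\eps,\qquad |J-i|\le\eps,\qquad \varpi\le\eps,\qquad \int_0^1\varpi(t)^2\,\frac{dt}t\le\eps .
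\]
In a holomorphic coordinate $\xi_1+i\xi_2$ on $\Sigma$ we write
\[
\partial_1w=v,\qquad \partial_2w=iv+e,\qquad\text{so that}\quad |e|\lesssim\eps|v| \text{ almost everywhere}.
\]
We give $\Sigma$ the conformal metric with area element $dA=\frac12|dw|^2d\xi_1d\xi_2$, so $|\nabla\psi|\,dA$ means $|d\psi|(\frac12|dw|^2)^{1/2}d\xi_1d\xi_2$. Functions on $\C^n$ are viewed on $\Sigma$ through $w$.

Translations, and dilations of ratio at least $1$, preserve $\eps$-curves. A fixed complex linear automorphism turns them into $O(\eps)$-curves. So does a map $G$ with $\Lip(G-\id)\le\eps$, and it changes $dA$ by a factor $1+O(\eps)$.

A \emph{test function} is a continuous function $\psi\ge0$ of class $W^{1,2}$ with compact support in $\Sigma$. It need not vanish on $\partial\Sigma$. Let $Z\subset\C^n$ be closed, with $\delta$-neighborhood $Z_\delta$. We say that $Z$ is \emph{good} in an open set $\Omega$ if there are $\eps,A>0$ such that
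\begin{equation}\label{good}
\frac1\delta\int_{w\in Z_\delta}\psi\,dA\le A\int|\nabla\psi|\,dA
\end{equation}
for all $\eps$-curves $w:\Sigma\to\Omega$ with $w(\partial\Sigma)\subset Z$, all test functions $\psi$ and all $\delta>0$. This inequality is scale invariant. A cone is called good if it is good in the unit ball. This property is invariant under complex linear automorphisms.

Inequality \eqref{good} implies
\begin{equation}\label{len}
\int_{\partial\Sigma}\psi\,|dw|\le A\int|\nabla\psi|\,dA .
\end{equation}
Indeed let $\phi:\Sigma\to\R^{2n}$ be smooth, with compact support in $(\psi>0)$ and $|\phi|\le\psi$. The function $h=\min(\dist(w,Z)/\delta,1)$ vanishes on $\partial\Sigma$, so
\[
\Big|\int h\,d\phi\wedge dw\Big|=\Big|\int dh\wedge(\phi\cdot dw)\Big|\le\frac1\delta\int_{w\in Z_\delta}\psi\,dA .
\]
By \eqref{good}, $dw=0$ almost everywhere on $w^{-1}(Z)\cap(\psi>0)$. So as $\delta\to0$ the left side tends to $|\int d\phi\wedge dw|=|\int_{\partial\Sigma}w\cdot d\phi|$. Taking the supremum over $\phi$ gives \eqref{len}.

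We say that $Z$ is \emph{modelled} at $q$ on a cone $Z'$ if for every $\eps$ there is a map $G$ with $G(0)=0$ and $\Lip(G-\id)\le\eps$ such that $Z=q+G(Z')$ near $q$. If $Z'$ is good, then $Z$ is good near $q$, as one sees by composing curves with $G^{-1}(\,\cdot-q)$.

Our cones will have the form $Z=\R^k\times\Gamma\subset\C^k\times\C^{n-k}$, where $\Gamma$ is a closed cone. The coordinates are $(x+iy,\zeta)$. A \emph{gauge} for $Z$ is a function $N(\zeta)$, positively homogeneous of degree $1$, which is positive, smooth and strictly plurisubharmonic outside $0$, and such that $d^cN$ vanishes along rectifiable paths in $\Gamma\setminus\{0\}$. We then put
\[
\rho=\big(|y|^2+N(\zeta)^2\big)^{1/2},
\]
which is comparable to the distance to $\R^k$. The theorem rests on three lemmas, of which the first is the main one.

\begin{lemma}\label{main}
Suppose that $Z=\R^k\times\Gamma$ has a gauge. Let $w$ be an $\eps$-curve in the unit ball, whose boundary lies in $Z$ and is locally rectifiable outside $\R^k$. Then for all test functions $\psi$ and all $\delta>0$,
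\[
\frac1\delta\int_{\rho<\delta}\psi\,dA+\int_{|\zeta|>2|y|}\frac\psi\rho\,dA\ \lesssim\ \int|\nabla\psi|\,dA .
\]
If $Z=\R^k$ and $N=|\zeta|$, the first term is at most $(1+O(\eps))\int|\nabla\psi|\,dA$.
\end{lemma}

\begin{lemma}\label{flat}
A finite union of $C^1$ submanifolds meeting cleanly at $0$ is modelled at $0$ on the union of their tangent spaces.
\end{lemma}

\begin{lemma}\label{gauge}
Let $V_j$ be finitely many real subspaces of $\C^n$, isotropic for a $2$-form as in {\rm(a)} or {\rm(b)}. In suitable complex linear coordinates, $\bigcap V_j=\R^k$, and $\bigcup V_j=\R^k\times\Gamma$ has a gauge.
\end{lemma}

We first deduce the theorem from the lemmas.

\medskip\noindent{\bf Claim.} \emph{If $Z=\R^k\times\Gamma$ has a gauge and is good near each point of $Z\setminus\R^k$, then $Z$ is good.}

\smallskip
For $\gamma>0$ small, the compact set $(x\in[0,1]^k,\ 1\le\rho\le2,\ \dist(\cdot,Z)\le\gamma)$ is covered by finitely many balls in which $Z$ is good and which lie in $(|\zeta|>2|y|,\ \frac12<\rho<3)$. Choose non negative Lipschitz functions supported in these balls, with sum at least $1$ on the compact set. Transport them by the translations of $\Z^k$ and the dilations by powers of $2$, which preserve $Z$. Keep those whose support meets the unit ball.

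We get functions $\beta_a$ whose supports lie in $(|\zeta|>2|y|)$ and have bounded overlap. They satisfy $\beta_a\lesssim1$ and $|\nabla\beta_a|\lesssim1/\rho$. In the unit ball, $\sum\beta_a\ge1$ wherever $\rho>0$ and $\dist(\cdot,Z)\le\gamma\rho/2$. By scale invariance, \eqref{good} holds for the test functions $\psi\beta_a$, with $\eps$ and $A$ independent of $a$. Summing over $a$,
\[
\frac1\delta\int_{w\in Z_\delta,\ \rho\ge2\delta/\gamma}\psi\,dA\ \lesssim\ \int|\nabla\psi|\,dA+\int_{|\zeta|>2|y|}\frac\psi\rho\,dA .
\]
By \eqref{len} the boundary is locally rectifiable outside $\R^k$, so Lemma~\ref{main} applies. It bounds the last integral, and also the missing part $(\rho<2\delta/\gamma)$ of the left side. This proves the claim.

\medskip
It follows that the cones $\bigcup V_j$ of Lemma~\ref{gauge} are good, by induction on the number of subspaces. For a single subspace $Z\setminus\R^k$ is empty. In general, near a point $q\notin\R^k$, the cone is a translate of the union of those $V_j$ which contain $q$. There are fewer of them, and they satisfy (a), since a single totally real subspace always does.

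Now let $p\in S$, and take a chart centered at $p$ with $J(p)=i$. By Lemma~\ref{flat}, $S=G(Z)$ near $p$, where $Z$ is a good cone and $\Lip(G-\id)\le\eps$. Dilate a small ball around $p$ to unit size, and extend $J$ outside it by composing with the nearest point projection. By (J), if the ball is small enough, $G^{-1}\circ u$ becomes an $O(\eps)$-curve over it, with boundary in $Z$. So \eqref{len} holds for $u$, with a constant independent of $u$, for test functions supported over a fixed neighborhood of $p$.

Take finitely many smooth functions $\beta_a\ge0$ supported in such neighborhoods, with $\sum\beta_a\le1$ and equality on $S$. Applying \eqref{len} to each $\psi\beta_a$ and summing gives \eqref{trace}.

If $S$ is a submanifold with $JTS\perp TS$, we can choose the charts so that the metric is standard at $p$ and $T_pS=\R^k$. By the last assertion of Lemma~\ref{main}, all the local constants are then $1+O(\eps)$, and so is $A$. \qed

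\medskip\noindent{\bf Proof of Lemma \ref{main}.}
Put $f=F-\id$, $t=|y|$, $\nu=y/t$ and $D=(|\zeta|<|y|)$. In $D$ the functions $t$ and $\rho$ are comparable. The \emph{leaves} are the complex half-planes
\[
(s,t)\mapsto(x_0+(s+it)\nu,\ \zeta),\qquad t>0 .
\]
Where $y\neq0$ we split vectors as $v=v^\parallel+v^\perp$, along the line $\C\nu$ and its orthogonal complement in $\C^n$.

We use the chain rule in the following form. If $g$ is $L$-Lipschitz near the point considered and is $C^1$ along the leaves, then almost everywhere
\begin{equation}\label{chain}
\partial_j(g\circ w)=dg\big((\partial_jw)^\parallel\big)+O\big(L|(\partial_jw)^\perp|\big).
\end{equation}
Indeed the left side is the derivative of $g$ in the direction $\partial_jw$ wherever both partial derivatives exist.

\smallskip\noindent\emph{Step 1: adapted coordinates.} Put
\[
H(x,y)=\frac2\pi\int_\R\frac{f(x+\tau y)}{(1+\tau^2)^2}\,d\tau,\qquad
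M(x,y)=\frac2\pi\int_\R\frac{\tau f(x+\tau y)}{(1+\tau^2)^2}\,d\tau,\qquad m=\frac Mt .
\]
Both kernels have a finite first moment, so $H$ and $M$ are $O(\eps)$-Lipschitz on $\C^k$. On $\R^k$ we have $H=f$ and $M=0$. Hence $|m|\lesssim\eps$, and $m$ is locally $O(\eps/t)$-Lipschitz.

Let $P(\tau)=1/\pi(1+\tau^2)$ be the Poisson kernel. The kernel of $M$ is $-P'$. That of $H$ is $P+(\tau P)'$, and its product with $\tau$ is $-P'$. So on a leaf $m$ is the Poisson integral of the derivative of $s\mapsto f(x_0+s\nu)$, and
\begin{equation}\label{poisson}
\partial_sH=m-t\,\partial_tm,\qquad \partial_tH=t\,\partial_sm .
\end{equation}
Put $b=t\,(|\partial_sm|^2+|\partial_tm|^2)^{1/2}$. Then $b\lesssim\eps$.

Let $\tilde J(x,y)$ be the average of $J\circ F$ on $\R^k$ against a fixed smooth bump function, centered at $x$ and scaled by $t$. Then $|\tilde J-i|\le\eps$, $|\nabla\tilde J|\lesssim\varpi(t)/t$ and $|\tilde J-J(F(x))|\lesssim\varpi(t)$. Viewing $x,y,\zeta$ as vectors of $\C^n$, put
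\[
\Psi_0=x+H+\tilde J\,(y+M)+\zeta .
\]
The map $\Psi_0-\id=H+(\tilde J-i)y+\tilde JM$ is $O(\eps)$-Lipschitz and equals $f$ on $\R^k$. So $|\Psi_0-F|\lesssim\eps\rho$.

Let $\chi$ be a Lipschitz function of $|\zeta|/|y|$, equal to $1$ on $D$ and to $0$ on $(|\zeta|\ge2|y|)$. Then $|\nabla\chi|\lesssim1/\rho$, so the map
\[
\Psi=F+\chi\,(\Psi_0-F)
\]
satisfies $\Lip(\Psi-\id)\lesssim\eps$, and $\Psi=F$ on $Z$.

Replace $w$ by $\Psi^{-1}\circ F\circ w$. This does not change the boundary. It moves points by $O(\eps\rho)$, and changes $\rho$ and $dA$ by factors $1+O(\eps)$. Points with $|\zeta|>2|y|$ stay outside $D$. So it is enough to prove the lemma when $\Psi\circ w$ is $J$-holomorphic, with the second integral taken over the complement of $D\cup\R^k$.

From now on $\varpi$ stands for $\varpi(\rho)$. In $D$, \eqref{poisson} gives
\[
\partial_s\Psi=\nu+m+O(b+\varpi),\qquad \partial_t\Psi=J(\Psi)(\nu+m)+O(b+\varpi).
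\]
Thus $J\,d\Psi(v^\parallel)=d\Psi(iv^\parallel)+O((b+\varpi)|v|)$. By \eqref{chain} applied to $\Psi-\id$,
\begin{align*}
\partial_1(\Psi\circ w)&=d\Psi(v^\parallel)+v^\perp+O(\eps|v^\perp|),\\
\partial_2(\Psi\circ w)&=d\Psi(iv^\parallel)+iv^\perp+e+O(\eps|v^\perp|+\eps|e|).
\end{align*}
The second vector is $J$ times the first. Therefore
\begin{equation}\label{error}
|e|\lesssim(b+\varpi)|v|+\eps|v^\perp|\qquad\text{in }D .
\end{equation}

\smallskip\noindent\emph{Step 2: a bounded form with non negative differential.} We work outside $\R^k$. The density of the pull-back of a $2$-form with respect to $d\xi_1\wedge d\xi_2$ is denoted by square brackets.

Let $\alpha=d^c\rho=(-y\cdot dx+N\,d^cN)/\rho$. Its coefficients are locally Lipschitz, and smooth where $\zeta\ne0$. On the part of $\Sigma$ where $\zeta=0$, the $\zeta$-components of $dw$ vanish almost everywhere, and what follows holds with the terms in $N$ omitted. We have
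\[
\rho\,dd^c\rho=t\,dd^ct+N\,dd^cN+\rho^{-2}(N\,dt-t\,dN)\wedge(N\,d^ct-t\,d^cN).
\]
Evaluate on $(v,iv)$. The first term is the squared norm of the $\C^k$-component of $v^\perp$. The second dominates the squared norm of its $\zeta$-component. The third is at least $\rho^{-2}(N|v^\parallel|-O(t|v^\perp|))_+^2$. Hence
\[
\rho\,d\alpha(v,iv)\ge c\big(|v^\perp|^2+|\zeta|^2\rho^{-2}|v|^2\big).
\]
Outside $D$ this is at least $c|v|^2$, including at $y=0$ by continuity.

Since $d\alpha$ is a non negative $(1,1)$-form of norm $O(1/\rho)$, the Cauchy--Schwarz inequality gives $[d\alpha]\ge\frac12d\alpha(v,iv)-O(|e|^2/\rho)$. With \eqref{error} we get
\begin{equation}\label{alpha}
\begin{aligned}
\rho\,[d\alpha]&\ge c|v|^2&&\text{outside }D,\\
\rho\,[d\alpha]&\ge c|v^\perp|^2-O\big((b^2+\varpi^2)|v|^2\big)&&\text{in }D .
\end{aligned}
\end{equation}

To absorb $b^2$, put $\theta=\nu\cdot dx$ and
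\[
\eta=m\cdot dH-\tfrac12|m|^2\theta,\qquad\text{so that}\qquad d\eta=dm\wedge(dH-m\theta)-\tfrac12|m|^2d\theta .
\]
The products involve the real scalar product of $\C^n$. Only first derivatives of $H$ and $m$ occur, so these formulas make sense on $\Sigma$. On a leaf $\theta=ds$, and \eqref{poisson} reads
\[
dH-m\theta=t\,(\partial_sm\,dt-\partial_tm\,ds).
\]
So on a leaf both $t\,dm$ and $dH-m\theta$ are $O(b)$, and $t\,dm\wedge(dH-m\theta)=b^2\,ds\wedge dt$.

Put $h=|v^\perp|+|e|$, which bounds the transverse parts of $\partial_1w$ and $\partial_2w$. The form $d\theta=d\nu\wedge dx$ sees only these parts, so $t\,[d\theta]=O(h^2)$. By \eqref{chain},
\[
t\,[d\eta]=b^2\,(ds\wedge dt)(v^\parallel,iv^\parallel+e^\parallel)+O\big(\eps b|v|h+\eps^2h^2\big).
\]
The factor of $b^2$ is at least $|v|^2-|v^\perp|^2-|v||e|$. As $b\lesssim\eps$ and $|e|\lesssim\eps|v|$, it follows that $t\,[d\eta]\ge\frac12b^2|v|^2-O(\eps^2h^2)$. By \eqref{error} again, in $D$,
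\[
\rho\,[d\eta]\ge\tfrac12b^2|v|^2-O\big(\eps^2|v^\perp|^2+\eps^2(b^2+\varpi^2)|v|^2\big).
\]
Comparing with \eqref{alpha}, we can fix a constant $K$ such that, for $\eps$ small,
\begin{equation}\label{sum}
\rho\,[d(\alpha+K\eta)]\ge c|v^\perp|^2-O(\varpi^2|v|^2)\qquad\text{in }D .
\end{equation}

It remains to absorb $\varpi^2$. In $D$ we have $(d\rho\wedge\alpha)(v,iv)\ge\big(\frac t\rho|v^\parallel|-O(|v^\perp|)\big)_+^2$, and therefore
\begin{equation}\label{radial}
[d\rho\wedge(\alpha+K\eta)]\ge c|v|^2-O(|v^\perp|^2).
\end{equation}
Put
\[
\mu=\Lambda(\rho)\,(\alpha+K\chi\eta),\qquad \Lambda(\rho)=\exp\Big(K'\int_0^\rho\varpi(\tau)^2\,\frac{d\tau}\tau\Big).
\]
In $D$, $\rho[d\mu]/\Lambda$ is the left side of \eqref{sum} plus $K'\varpi^2$ times that of \eqref{radial}. Fix $K'$ large. Since $\varpi\le\eps$, we get $[d\mu]\ge0$ in $D$ for $\eps$ small.

Finally $\rho$ is bounded on the curve, so $\Lambda=1+O(\eps)$ and $\rho\Lambda'=O(\eps)$. Everywhere outside $\R^k$, the pull-back of $\chi\eta$ is $O(\eps^2|v|)$ and $\rho[d(\chi\eta)]=O(\eps^2|v|^2)$. Altogether:
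\begin{itemize}
\item[(i)] $|w^*\mu|\le(|\alpha|+O(\eps))|v|\lesssim|v|$;
\item[(ii)] $[d\mu]\ge0$, and $\rho\,[d\mu]\ge c|v|^2$ outside $D$;
\item[(iii)] $[d(\rho\mu)]=\frac12dd^c\rho^2(v,iv)+O(\eps|v|^2)\ge c|v|^2$.
\end{itemize}

\smallskip\noindent\emph{Step 3: Stokes' formula.} For $0<\delta'<\delta/2$ let $\kappa=\min((\rho/\delta'-1)_+,1)$. We integrate the differential of
\[
\psi\,\kappa\,\min(\rho/\delta,1)\,w^*\mu .
\]
Near $Z\setminus\R^k$ we have $\chi=0$, and on $Z\setminus\R^k$ we have $\alpha=d^cN$. The boundary is locally rectifiable there, so Stokes' formula applies, and the boundary term vanishes by the definition of a gauge.

The term containing $d\kappa$ is $O\big(\delta^{-1}\int_{\delta'<\rho<2\delta'}\psi\,dA\big)$, which tends to $0$ with $\delta'$. Moreover $dw=0$ almost everywhere on $(\rho=0)$, because there $v$ and $iv+e$ both lie in $\R^k$. By (ii), (iii) and monotone convergence,
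\[
\frac1\delta\int_{0<\rho<\delta}\psi\,d(\rho\mu)+\int_{\rho>\delta}\psi\,d\mu\ \le\ \int|d\psi\wedge w^*\mu| .
\]
By (i) and (iii) this bounds the first term of the lemma. By (ii), letting $\delta\to0$, it bounds the second. When $N=|\zeta|$ we have $|\alpha|=1$ and $\frac12dd^c\rho^2(v,iv)\ge|v|^2$, which gives the constant $1+O(\eps)$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{flat}.}
Let $L_j$ be the submanifolds, $V_j$ their tangent spaces, and $\mathcal W$ the family of all intersections of the $V_j$. For $W\in\mathcal W$ let $L_W$ be the intersection of the $L_j$ with $V_j\supset W$. By cleanness it is a submanifold tangent to $W$. Also $W'\subset W$ implies $L_{W'}\subset L_W$, and $L_{V_j}=L_j$ near $0$.

Near $0$, $L_W$ is a graph over $W$. Let $p_W$ be the orthogonal projection onto $W$, and let $\pi_W$ be the projection onto $L_W$ along $W^\perp$. Choose a ball $\Omega$ centered at $0$, so small that every $\pi_W-p_W$ is $\eps$-Lipschitz on $2\Omega$.

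Let $Y_d$ be the union of $\{0\}$ and of the sets $W\cap\Omega$ with $\dim W\le d$. We construct $G$ on $Y_d$ by induction on $d$, with $G(0)=0$, $\Lip(G-\id)\lesssim\eps$ and $G(W\cap\Omega)\subset L_W$. Given $G$ on $Y_{d-1}$, extend it to a map $\tilde G$ of $\C^n$ with $\Lip(\tilde G-\id)\lesssim\eps$. For $\dim W=d$, put $G=\pi_W\circ\tilde G$ on $W\cap\Omega$. This agrees with the former definition on $W\cap Y_{d-1}$, which was already sent into $L_W$.

The map $G-\id$ is $O(\eps)$-Lipschitz on each $W\cap\Omega$. It is so on their union too: for $a\in W$ and $a'\in W'$, the orthogonal projection $a''$ of $a$ on $W\cap W'$ satisfies $|a-a''|+|a''-a'|\lesssim|a-a'|$.

At the end, extend $G$ to $\C^n$ once more. It is a homeomorphism. On $V_j$ the map $p_{V_j}\circ G$ is a small Lipschitz perturbation of the identity, so it covers a neighborhood of $0$. Hence $G(V_j)=L_j$ near $0$. \qed

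\medskip\noindent{\bf Proof of Lemma \ref{gauge}.}
Let $\omega$ be the $2$-form and $W=\bigcap V_j$.

In case (a), choose coordinates in which $\omega$ is standard and $W=\R^k$. Each $V_j$ is $\omega$-orthogonal to $W$, so $V_j=\R^k\times V_j'$ with $V_j'$ isotropic. The form $|\zeta|\,d^c|\zeta|=\omega(\zeta,\cdot)$ vanishes on each $V'_j$. A rectifiable path in $\bigcup V_j'$ is almost everywhere tangent to a subspace containing its current point. So $N=|\zeta|$ is a gauge.

In case (b), let $\sigma_j$ be the antilinear involution fixing $V_j$. The kernel of $\sigma_1-\sigma_2$ is $W\oplus iW$. Its image $E$ is a complex subspace, invariant under $\sigma_1$ and $\sigma_2$. It is contained in $V_1+V_2$, so $\omega(W,E)=0$. If $E$ met the kernel non trivially, it would contain $a$ and $ia$ for some $a\in W\setminus\{0\}$, contradicting $\omega(a,ia)>0$. Thus $\C^n=(W\oplus iW)\oplus E$ and $V_j=W\oplus(V_j\cap E)$. Restricting to $E$, we may assume that $V_1$ and $V_2$ are transverse.

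Following \cite{We}, write $V_1=\R^n$ and $V_2=(T+i)\R^n$, where $T$ is real and $T+i$ is invertible. For an eigenvalue $\lambda$ of $T$ put
\[
c_\lambda=(\lambda+i)(\bar\lambda+i)=|\lambda|^2-1+2i\Re\lambda\neq0 .
\]
We claim that $c_\lambda$ is not a positive real number. Otherwise $\lambda$ is not real. Let $a$ be an eigenvector. The conic $\tau\mapsto\tau a+\tau^{-1}\bar a$ sends the circle $|\tau|=1$ into $V_1$, and the distinct circle $|\tau|^2=|\lambda+i|/|\lambda-i|$ into $V_2$. The annulus between them has positive $\omega$-area. This contradicts Stokes' formula, since the primitive $\frac12\omega(\zeta,\cdot)$ vanishes on $V_1$ and $V_2$. So $c_\lambda$ has an argument $\varphi_\lambda\in(0,2\pi)$.

Next we construct continuous plurisubharmonic functions $\Phi_1,\Phi_2\ge0$, positively homogeneous of degree $1$, such that
\begin{equation}\label{sep}
\Phi_j\circ\sigma_j=\Phi_j,\qquad\Phi_1>\Phi_2\ \text{ on }V_1\setminus\{0\},\qquad\Phi_2>\Phi_1\ \text{ on }V_2\setminus\{0\}.
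\end{equation}
Suppose first that $T$ is diagonalizable over $\C$. Take a basis of complex linear forms $\ell$ with $\ell\circ T=\lambda(\ell)\,\ell$. The holomorphic quadratic form $Q_\ell(\zeta)=\ell(\zeta)\overline{\ell(\bar\zeta)}$ equals $|\ell(x)|^2$ at $x\in V_1$, and $c_{\lambda(\ell)}|\ell(x)|^2$ at $(T+i)x\in V_2$. Since $|\Re\sqrt z\,|$ is subharmonic on $\C$ and $|\cos(\varphi_\lambda/2)|<1$, we can take
\[
\Phi_1=\sum_\ell\big|\Re\sqrt{Q_\ell}\,\big|,\qquad\Phi_2=\sum_\ell\Big|\Re\sqrt{e^{-i\varphi_{\lambda(\ell)}}Q_\ell}\,\Big| .
\]
In general, by the real Jordan form, a real change of coordinates brings $T$ arbitrarily close to a fixed real diagonalizable matrix $T_0$ with the same eigenvalues. Take the functions of $T_0$, and compose the second with $(T_0+i)(T+i)^{-1}$. This map is close to the identity, so \eqref{sep} holds.

Now replace $\Phi_j$ by the average of the $\Phi_j\circ g$ for a smooth probability density on $GL_n(\C)$, concentrated near the identity and invariant under $g\mapsto\sigma_jg\sigma_j$. Then add a small $\sigma_j$-invariant hermitian norm. The properties \eqref{sep} persist, and the $\Phi_j$ become positive, smooth and strictly plurisubharmonic outside $0$. So is their regularized maximum
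\[
N=\iint\max(s\,\Phi_1,\,s'\Phi_2)\,\kappa(s)\kappa(s')\,ds\,ds',
\]
where $\kappa$ is a smooth probability density of mean $1$, concentrated near $1$. It is homogeneous of degree $1$. Near $V_j\setminus\{0\}$ it equals $\Phi_j$, which is $\sigma_j$-invariant. Hence $dN$ vanishes on the directions $iV_j$ along $V_j$, that is, $d^cN$ vanishes on $V_j$. So $N$ is a gauge. \qed

\medskip\noindent{\bf Remark.} Inequality \eqref{trace} also holds if $S$ has conical points, at which it is modelled on a cone that is, off its vertex, a $C^1$ Lagrangian submanifold for a compatible constant form. Indeed the corresponding hermitian norm is a gauge with $k=0$, and the claim shows that the cone is good.

\section{Examples}

\noindent{\bf The square Dini condition is optimal.}
Let $\varpi$ be a concave modulus with $\int_0^1\varpi(t)^2\frac{dt}t=\infty$, and put $a_j=\varpi(2^{-j})$. Then $\sum a_j^2=\infty$. Let $\kappa$ be smooth, equal to $1$ on $[-\frac18,\frac18]$ and supported in $[-\frac14,\frac14]$. Define a continuous function on the torus $\mathbf T=\C/(\Z+i\Z)$ by
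\[
g(z)=\sum_{j\ge1}a_j2^{-j}\cos(2\pi2^jz)\,\kappa(2^j\Im z),\qquad|\Im z|\le\tfrac12 .
\]
The $j$-th term of $g_{\bar z}$ is supported in $2^{-j-3}\le|\Im z|\le2^{-j-2}$. It is $O(a_j)$, with gradient $O(2^ja_j)$. By concavity, $g_{\bar z}$ has modulus $O(\varpi)$.

On $X=\mathbf T^2$ let $J$ be the structure whose $(1,0)$-forms are spanned by $dz_1$ and $dz_2-g_{\bar z}(z_1)\,d\bar z_1$. It has modulus $O(\varpi)$, and it equals $i$ along the smooth totally real surface $S=(\Im z_1\in\{0,\frac12\},\ \Im z_2=0)$.

The graph of $g$ over $0\le\Im z\le\frac12$ is a $J$-holomorphic annulus with boundary in $S$. Its area is finite, since $|\nabla g|\lesssim\big|\log|\Im z|\big|$. Its boundary has infinite length. Otherwise the lacunary series $\sum a_j\sin(2\pi2^jx)$ would be the Fourier series of a measure, and such a lacunary series has square summable coefficients \cite[Chapter V, \S6]{Zy}.

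\medskip\noindent{\bf Cleanness is needed.}
In $\mathbf T$ take the real circle, and a smooth curve which near $0$ is the graph of $e^{-1/x^2}\sin(1/x)$. They bound bigons whose ratio of length to area tends to infinity.

\medskip\noindent{\bf The form $\omega_p$ is needed.}
This example is a case of Weinstock's annuli. The closures in $\C P^2$ of the planes $(z_2=\bar z_1)$ and $(z_2=2\bar z_1)$ are totally real. They meet only at the origin, and transversally. They bound the annuli $(z_1z_2=\tau^2,\ \tau/\sqrt2\le|z_1|\le\tau)$. As $\tau\to0$, these have boundary length of order $\tau$ and area of order $\tau^2$.

\end{document}
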